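\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}

\title{The integral Hodge conjecture for one-cycles on symplectic manifolds of O'Grady type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the integral Hodge conjecture for one-cycles on every projective irreducible symplectic manifold which is deformation equivalent to one of the two examples of O'Grady. These are the two known deformation types not covered by the theorem of Mongardi and Ottem. First, we show that the primitive curve class dual to any polarization is represented, up to torsion, by connected curves of genus zero which cover an ample divisor. Then, using normal functions on a Lagrangian fibration, we show that every torsion class is an integral combination of rational curves.
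\end{abstract}

\section{Introduction and notations}

On a smooth complex projective variety $X$, every Hodge class in $H_{2}(X,\Z)$ has a non-zero multiple which is the class of an algebraic one-cycle. The integral Hodge conjecture for one-cycles asks whether the class itself is algebraic. The answer depends on the geometry of $X$.

Koll\'ar shows that it is negative for some hypersurfaces of high degree in $\PP^{4}$ (see \cite{BCC}). It is positive for uniruled threefolds and for threefolds with trivial canonical bundle, by Voisin \cite{Vo1} and Totaro \cite{To}. It can be negative if the canonical bundle is only torsion, by Benoist and Ottem \cite{BO}. In higher dimension a trivial canonical bundle is not enough: in \cite{EGS} Engel, de Gaay Fortman and Schreieder disprove the conjecture for very general principally polarized abelian varieties of dimension at least 4.

For irreducible symplectic manifolds, Mongardi and Ottem \cite{MO} prove the conjecture for the projective deformations of Hilbert schemes of K3 surfaces and of generalized Kummer varieties. They build on the deformation theory of rational curves of Charles, Mongardi and Pacienza \cite{CMP}.

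Two more deformation types are known, those of the examples of O'Grady in dimension 10 and 6 (see \cite{OG1}, \cite{OG2}). We call them OG10 and OG6, and we say that their members are \textit{of O'Grady type}. Much less is known about their curves. Bertini \cite{Be} constructs ample uniruled divisors for a few families of polarized manifolds of type OG10, and the singular models are studied in \cite{LMP} and \cite{BGO}. Our purpose is to settle the integral Hodge conjecture for one-cycles in both O'Grady types.

We fix some notation. If $X$ is an irreducible symplectic manifold, we write $2n$ for its dimension, $\sigma$ for a symplectic form, and $q$ for the Beauville form on $\Lambda_{X}:=H^{2}(X,\Z)$. For $\beta\in H_{2}(X,\Z)$ we define $\overline{\beta}\in\Lambda_{X}\otimes\Q$ by
$$q(\overline{\beta},x)=x\cdot\beta\quad\mbox{for every }x\in\Lambda_{X}.$$
The map $\beta\mapsto\overline{\beta}$ has image the dual lattice $\Lambda_{X}^{*}$, and its kernel is the torsion subgroup. The class $\beta$ is a Hodge class if and only if $\overline{\beta}$ is of type $(1,1)$. An element of $\Lambda_{X}^{*}$ is called \textit{primitive} if it is not divisible in $\Lambda_{X}^{*}$. For a non-zero rational $(1,1)$-class $x$, we let $Def(X,x)$ be the smooth hypersurface of the Kuranishi space $Def(X)$ along which $x$ stays of type $(1,1)$.

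Our main result is the following:

\begin{thm}
\label{thm:ihc}
Let $X$ be a projective manifold of O'Grady type. The group of Hodge classes in $H_{2}(X,\Z)$ is generated by classes of rational curves. In particular, the integral Hodge conjecture for one-cycles holds on $X$.
\end{thm}

Together with \cite{MO}, this covers all known deformation types. In \cite{EM} Engel and Marquand report on an argument that no other types exist with $b_{2}\geq 5$; we make no use of it. We do not assume that $H_{2}(X,\Z)$ is torsion free, so Theorem \ref{thm:ihc} includes the algebraicity of any torsion class. Modulo torsion we prove a more precise statement:

\begin{thm}
\label{thm:prim}
Let $X$ be a manifold of O'Grady type, $h$ an ample class, and $\rho\in\Lambda_{X}^{*}$ the primitive element of the ray $\Q_{>0}\cdot h$. There are a class $R\in H_{2}(X,\Z)$ with $\overline{R}=\rho$, an integer $m>0$ and a divisor in $|mh|$ whose support is covered by images of genus zero stable maps of class $R$.
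\end{thm}

There are no exceptions in low degree. This is in contrast with the deformations of Hilbert schemes of K3 surfaces, where Oberdieck, Shen and Yin \cite{OSY} find primitive classes of positive square which rule no divisor.

As in \cite{CMP} and \cite{MO}, we produce curves on one special manifold for each polarized family, and then deform them. Our special manifold has a Lagrangian fibration over $\PP^{n}$, and the curves are trees made of sections over lines and of chains contained in singular fibers. Such trees appear on elliptic K3 surfaces in the work of Bryan and Leung \cite{BL}, and chains are used to make stable maps rigid by Li and Liedtke \cite{LL}.

Section 2 collects known results. In section 3 we show that suitable trees deform, and in section 4 we construct the special manifolds. Section 5 contains the proofs of the two theorems. The torsion classes require a further idea: we turn them into sections over a line by the classical method of normal functions (see \cite{Zu}), and use the group law to make these sections cover a divisor.

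\section{Recall on the O'Grady types and on rational curves}

\subsection{Lattices and monodromy}

The lattices in the following statement are computed in \cite{R1}, \cite{R2}, and the monodromy groups in \cite{On}, \cite{MR}.

\begin{thm}
\label{thm:mon}
We have $\Lambda_{X}\simeq U^{3}\oplus E_{8}(-1)^{2}\oplus A_{2}(-1)$ in type OG10, and $\Lambda_{X}\simeq U^{3}\oplus\langle-2\rangle^{2}$ in type OG6. In both cases the monodromy group is the group $O^{+}(\Lambda_{X})$ of all orientation preserving isometries.
\end{thm}

For $\rho\in\Lambda_{X}^{*}$, the value of $q(\rho)$ modulo $2\Z$ and the order of $\rho$ in $\Lambda_{X}^{*}/\Lambda_{X}$ are then related as follows:
\begin{equation}
\label{eq:table}
\begin{array}{c|cc|ccc}
 & \multicolumn{2}{c|}{\mathrm{OG10}} & \multicolumn{3}{c}{\mathrm{OG6}}\\ \hline
q(\rho)\bmod 2\Z & -2 & -2/3 & -2 & -1 & -1/2\\
\mbox{order} & 1 & 3 & 1 & 2 & 2
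\end{array}
\end{equation}

\begin{lem}
\label{lem:orbit}
Let $X$ and $X'$ be of the same O'Grady type, and let $\rho\in\Lambda_{X}^{*}$ and $\rho'\in\Lambda_{X'}^{*}$ be primitive with $q(\rho)=q(\rho')$. There is a parallel transport operator sending $\rho$ to $\rho'$.
\end{lem}

\begin{proof}
We may suppose $X=X'$. The group $O^{+}(\Lambda_{X})$ permutes transitively the discriminant classes in each column of (\ref{eq:table}): use $-1$ on $A_{2}(-1)$, or exchange the two summands $\langle-2\rangle$. We conclude by Eichler's criterion (Proposition 3.3 of \cite{GHS}) and Theorem \ref{thm:mon}.
\end{proof}

Two distinct prime divisors $D,D'$ satisfy $q(D,D')\geq 0$ (see \cite{Bo}). A prime divisor $E$ is \textit{exceptional} if $q(E)<0$, and then we let $E^{\vee}:=-2[E]/q(E)$. We need the following results of Markman: see sections 3 and 5 of \cite{Ma2} for the first two, and Theorem 1.6 and Corollary 7.4 of \cite{Ma1} for the others.

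\begin{thm}
\label{thm:mark}
Let $X$ and $X'$ be projective irreducible symplectic manifolds.
\begin{enumerate}
 \item If $E\subseteq X$ is prime exceptional, then $E^{\vee}\in\Lambda_{X}^{*}$, and $E$ is ruled by rational curves $\gamma$ with $\overline{\gamma}=E^{\vee}$ or $\overline{\gamma}=E^{\vee}/2$.
 \item Let $E\subseteq X'$ be prime exceptional, and let $g:\Lambda_{X'}\longrightarrow\Lambda_{X}$ be a parallel transport operator such that $g[E]$ is of type $(1,1)$. Then one of $\pm g[E]$ is the class of a prime divisor on the general fiber over $Def(X,g[E])$, and hence is effective on $X$.
 \item If $X$ has no prime exceptional divisor, every monodromy operator preserving the Hodge structure is induced by a birational automorphism.
 \item A parallel transport operator sending an ample class $h$ on $X$ to an ample class $h'$ on $X'$ is realized by a deformation of polarized manifolds from $(X,h)$ to $(X',h')$.
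\end{enumerate}
\end{thm}

\begin{exa}
\label{exa:four}
Each of O'Grady's two examples contains two prime exceptional divisors: the exceptional divisor $\widetilde{\Sigma}$ of the symplectic resolution, and the divisor $\widetilde{B}$ coming from the sheaves which are not locally free. Their intersection numbers are computed in \cite{R1} and \cite{R2}.

In dimension 10 we have $q(\widetilde{\Sigma})=-6$, $q(\widetilde{B})=-2$ and $q(\widetilde{\Sigma},\widetilde{B})=3$. In dimension 6 we have $\widetilde{\Sigma}=2A$, with $q(A)=-2$, $q(\widetilde{B})=-4$ and $q(A,\widetilde{B})=2$. The four classes $E^{\vee}$ are therefore primitive. Their squares are $-2/3$ and $-2$ in type OG10, and $-1/2$ and $-1$ in type OG6.
\end{exa}

\subsection{Lagrangian fibrations}

Let $\pi:X\longrightarrow\PP^{n}$ be a Lagrangian fibration. We write $f:=c_{1}(\pi^{*}\OO(1))$, and $\Delta\subseteq\PP^{n}$ for the discriminant hypersurface. A prime divisor is \textit{horizontal} if it dominates $\PP^{n}$, and \textit{vertical} otherwise. The following facts are due to Matsushita (\cite{Mt1}, \cite{Mt2}, \cite{Mt3}), Verbitsky \cite{Vb}, and Hwang and Oguiso \cite{HO}.

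\begin{thm}
\label{thm:lag}
With the notation above:
\begin{enumerate}
 \item The morphism $\pi$ is flat, and it extends to a family of Lagrangian fibrations over $Def(X,f)$. If $X$ is projective, then $R^{i}\pi_{*}\OO_{X}\simeq\Omega^{i}_{\PP^{n}}$.
 \item For small $t\in\C$, the fibration with period $[\sigma]+tf$ has the same smooth fibers as $\pi$.
 \item The fiber $F$ over a general point of a component of $\Delta$ has a holomorphic action of $\C^{n-1}$ with discrete stabilizers. If $F$ is reduced, the normalization of each of its components is a $\PP^{1}$-bundle over a complex torus.
\end{enumerate}
\end{thm}

\subsection{Deformations of rational curves}

We write $\overline{M}_{0}(X,\beta)$ for the space of genus zero stable maps of class $\beta\in H_{2}(X,\Z)$. The next lemma goes back to Ran \cite{Ra}, and is in section 3 of \cite{CMP}. We recall the proof, as we use it in families which need not be projective.

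\begin{lem}
\label{lem:def}
Let $g:C\longrightarrow X$ be a non-constant genus zero stable map of class $\beta$, and let $M$ be the germ of $\overline{M}_{0}(X,\beta)$ at $g$.
\begin{enumerate}
 \item Every component of $M$ has dimension at least $2n-2$.
 \item If $\dim M=2n-2$, then $g$ deforms to every fiber over a neighbourhood of the origin in $Def(X,\overline{\beta})$.
 \item If moreover the evaluation map of the universal curve over $M$ is quasi-finite at some point of $C$, then on each fiber near $X$ the deformations of $g$ cover a subset of dimension $2n-1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Riemann-Roch, every component of the deformation space $\mathscr{M}$ of the pair $(X,g)$ has dimension at least $2n-3+\dim Def(X)$. The image of $\mathscr{M}$ lies in $T:=Def(X,\overline{\beta})$, and the bound equals $2n-2+\dim T$. This gives point 1. If the fiber $M$ has dimension $2n-2$, then $\mathscr{M}\longrightarrow T$ is open, as $T$ is smooth. This gives point 2. The universal curve over $\mathscr{M}$ is then open over $T$, with fibers of pure dimension $2n-1$, and point 3 follows as quasi-finiteness is an open condition.
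\end{proof}

\begin{defn}
Let $(X,h)$ be polarized, and let $\beta\in H_{2}(X,\Z)$ with $\overline{\beta}\in\Q\cdot h$. We say that $\beta$ is \textit{persistent} if it is the class of a genus zero stable map on every fiber near the origin of $Def(X,h)$. We say that it is \textit{ruling} if, on each of these fibers, such maps cover a divisor.
\end{defn}

\begin{rem}
\label{rem:pers}
Both properties are preserved by parallel transport in families of polarized manifolds. Indeed, over a small ball $T\subseteq Def(X,h)$ the universal family is projective, so the relative space of stable maps of class $\beta$ is proper over $T$. The locus where such a map exists, and the locus where such maps cover a divisor, are then closed analytic subsets of $T$. If one of them has an interior point, it equals $T$. Hence each property is open and closed along any path.
\end{rem}

\section{Trees of rational curves}

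In this section $X$ is any projective irreducible symplectic manifold. Let $D\subseteq X$ be a uniruled prime divisor. We first recall its structure (see \cite{AV}, \cite{CMP}).

Resolving its maximal rationally connected fibration, we get smooth projective varieties $\widehat{D}$ and $P$, a birational morphism $\nu:\widehat{D}\longrightarrow D$, and a morphism $p:\widehat{D}\longrightarrow P$ whose general fiber is rationally connected of positive dimension. We have $\nu^{*}\sigma=p^{*}\sigma_{P}$ for a holomorphic form $\sigma_{P}$ on $P$. As $\nu^{*}\sigma$ has generic rank $2n-2$, we get $\dim P=2n-2$ and $\sigma_{P}^{n-1}\neq 0$.

The smooth fibers of $p$ are then copies of $\PP^{1}$. We call them the \textit{leaves} of $D$. They all have the same class in $H_{2}(X,\Z)$. As $P$ is not uniruled, a rational curve in $D$ through a very general point is the image of a leaf.

\begin{rem}
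\label{rem:avoid}
An irreducible subvariety of $\widehat{D}$ dominates $P$ if and only if $\nu^{*}\sigma^{n-1}$ does not vanish on it. Hence a general leaf avoids any given subvariety of $X$ of codimension at least 2 on which $\sigma^{n-1}$ vanishes, in particular any given subvariety of codimension at least 3. It follows that $\nu$ is finite over a neighbourhood of the image of a general leaf.
\end{rem}

Now let $D$ be a union of finitely many distinct uniruled prime divisors $D_{i}$. We write $\widehat{D}$ and $P$ for the disjoint unions of the $\widehat{D}_{i}$ and of the $P_{i}$. Two \textit{distinct} points of $\widehat{D}$ are \textit{partners} if they have the same image in $X$. By Remark \ref{rem:avoid}, a general leaf contains finitely many points which have a partner, and each of them has finitely many partners.

\begin{lem}
\label{lem:vg}
Let $B\subseteq P$ be a countable union of nowhere dense subvarieties. There is another such union $B'\supseteq B$ with the following property: if $x$ and $y$ are partners and $p(x)\notin B'$, then $p(y)\notin B'$.
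\end{lem}

\begin{proof}
Let $W$ be the variety of ordered pairs of partners, with its two maps $p_{1},p_{2}:W\longrightarrow P$. On each component of $W$ we have $p_{1}^{*}\sigma_{P}^{n-1}=p_{2}^{*}\sigma_{P}^{n-1}$. So $p_{1}$ dominates a component of $P$ if and only if $p_{2}$ does, and in this case both are generically finite. Therefore, if $Z\subseteq P$ is a nowhere dense subvariety, so is the closure of $p_{1}(p_{2}^{-1}(Z))$. Apply this operation repeatedly to the subvarieties forming $B$, and let $B'$ be the union of $B$ and of all the results.
\end{proof}

Let $\mathscr{S}$ be the set of the images in $X$ of the irreducible components of the universal curves over all the spaces $\overline{M}_{0}(X,\beta)$. It is a countable set of proper subvarieties, as $X$ is not uniruled.

We call a leaf of $D_{i}$ \textit{very general} if it lies over the complement of a set $B'$ as in Lemma \ref{lem:vg}. We always take $B$ large enough that such a leaf has the finiteness properties above, meets the locus where $\nu$ is an isomorphism, and lies in no member of $\mathscr{S}$ other than $D_{i}$. We will enlarge $B$ freely.

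\begin{defn}
A \textit{tree of leaves} is a genus zero stable map $g:C\longrightarrow X$ such that:
\begin{enumerate}
 \item on each component of $C$, the map $g$ lifts to an isomorphism onto a leaf;
 \item at each node of $C$, the two branches are sent by these lifts to distinct points of $\widehat{D}$.
\end{enumerate}
\end{defn}

By Lemma \ref{lem:vg}, we can build a tree of very general leaves inductively. We start with one such leaf, choose a smooth point of the tree which has a partner, and attach there the leaf through the partner.

\begin{prop}
\label{prop:tree}
A tree of very general leaves satisfies the hypotheses of points 2 and 3 of Lemma \ref{lem:def}.
\end{prop}

\begin{proof}
Let $g:C\longrightarrow X$ be such a tree. Consider a deformation $\mathscr{C}\longrightarrow X$ of $g$ over a smooth pointed curve $(T,0)$. After a base change and shrinking $T$, each irreducible component $\mathscr{C}'$ of $\mathscr{C}$ is a normal surface whose general fiber is $\PP^{1}$ and whose special fiber is a connected subcurve $C'\subseteq C$.

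The image of $\mathscr{C}'$ lies in a member of $\mathscr{S}$. This member contains a very general leaf, so it is one of the $D_{i}$, and all the components of $C'$ are leaves of $D_{i}$. Now $\nu$ is finite over a neighbourhood of $g(C')$, and an isomorphism over its generic points. As $\mathscr{C}'$ is normal, the map $\mathscr{C}'\longrightarrow D_{i}$ lifts to $\widehat{D}_{i}$ near $C'$, and this lift restricts to the given one on each component of $C'$.

By the condition at the nodes, $C'$ is irreducible. Hence no node of $C$ is smoothed, and each component deforms inside $\widehat{D}$ as a fiber of $p$. As $T$ is arbitrary, all the stable maps near $g$ are trees of leaves with the same dual graph.

Such a tree is determined up to finitely many choices by any one of its leaves, as each leaf gives only finitely many pairs of partners. Recording one leaf therefore defines a quasi-finite map $M\longrightarrow P$, so $\dim M\leq 2n-2$. For the same reason, the evaluation map is quasi-finite at a general point of that leaf.
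\end{proof}

\section{The special Lagrangian fibrations}

We now construct the manifolds on which the trees will be built. They contain a vertical divisor whose leaves form arbitrarily long chains, and a horizontal divisor whose leaves are sections over lines.

\subsection{The vertical divisor}

\begin{lem}
\label{lem:start}
In each O'Grady type there is a Lagrangian fibration $\pi:X_{0}\longrightarrow\PP^{n}$ such that $f$ is primitive in $\Lambda_{X_{0}}^{*}$, some smooth fiber is a simple abelian variety, and there is an immersion $\gamma:\PP^{1}\longrightarrow X_{0}$ into a fiber $F$ with the following properties:
\begin{enumerate}
 \item $\overline{\gamma}=f$, and the normal bundle of $\gamma$ is $\OO^{2n-2}\oplus\OO(-2)$;
 \item the scheme $F$ has only ordinary double crossings, and exactly two points of $\PP^{1}$ are mapped to its double locus.
\end{enumerate}
\end{lem}

\begin{proof}
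Let $(S,H)$ be a very general K3 or abelian surface with $H^{2}=2$, where $H$ is symmetric if $S$ is abelian, and let $v:=2(0,H,1)$. If $S$ is K3, let $X_{0}$ be the symplectic resolution of the moduli space of semistable sheaves with Mukai vector $v$. If $S$ is abelian, let $X_{0}$ be the resolution of an Albanese fiber of this moduli space, with determinant $2H$.

By \cite{PR1}, $X_{0}$ is of type OG10 or OG6 respectively. By \cite{PR2}, the Mukai morphism $\lambda$ embeds $v^{\perp}$ isometrically in $\Lambda_{X_{0}}$, and we have an orthogonal decomposition
\begin{equation}
\label{eq:h2}
H^{2}(X_{0},\Q)=\lambda(v^{\perp}\otimes\Q)\oplus\Q\cdot\widetilde{\Sigma},
\end{equation}
where $\widetilde{\Sigma}$ is the exceptional divisor.

The support morphism $\pi:X_{0}\longrightarrow|2H|$ is a Lagrangian fibration, and $f=\pm\lambda(0,0,1)$. If $\xi\in H^{2}(S,\Z)$ satisfies $\xi\cdot H=1$, then $(1,\xi,0)\in v^{\perp}$ has pairing $\pm1$ with $(0,0,1)$. So $f$ is primitive in the dual lattice.

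If $S$ is K3, a general $C\in|2H|$ is the double cover of a conic branched at its intersection with a sextic. As $S$ varies we get the general hyperelliptic curve of genus 5, and the fiber of $\pi$ is its Jacobian. If $S$ is abelian, the fiber over $C$ is isogenous to the Jacobian of $C/\pm1$, a plane section of the Kummer quartic. As $S$ varies we get the general curve of genus 3 (see \cite{Ve}). In both cases the very general fiber is simple.

The integral curves with a single node form a locus of codimension 1 in $|2H|$. For $S$ a K3 surface take the conics simply tangent to the sextic, and for $S$ abelian take the general curves through the origin. The compactified Jacobian $\overline{J}$ of such a curve has ordinary double crossings. Its normalization is a $\PP^{1}$-bundle, in which the preimage of the double locus consists of two disjoint sections (see \cite{AK}).

If $S$ is K3, then $F=\overline{J}$. If $S$ is abelian, $F$ is a fiber of a morphism $\overline{J}\longrightarrow S$. This morphism contracts the rational curves, and it is \'etale locally trivial because of the action of $Pic^{0}(S)$. In both cases the fibers $\gamma$ of the $\PP^{1}$-bundle give immersed curves which satisfy point 2 and cover a divisor of $X_{0}$.

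Such a curve parameterizes the kernels of the surjections $G\longrightarrow\C_{s}$, where $s$ is the node and $G$ is a fixed sheaf with two generators at $s$. The class of this family in the $K$-theory of $S\times\PP^{1}$ is $[G\boxtimes\OO]-[\C_{s}\boxtimes\OO(1)]$. Hence $\lambda(\alpha)\cdot\gamma=\pm(\alpha,(0,0,1))$ for $\alpha\in v^{\perp}$, with a sign independent of $\alpha$. The sheaves are stable, so $\widetilde{\Sigma}\cdot\gamma=0$. By (\ref{eq:h2}) we get $\overline{\gamma}=\pm f$, and the sign is positive as $\gamma$ is effective.

Finally, contraction with $\sigma$ gives a surjection from the normal bundle of $\gamma$ to $\Omega_{\PP^{1}}$. Its kernel has degree 0 and contains all the global sections. For general $\gamma$ it is generically globally generated, since the curves cover a divisor. So it is trivial, and point 1 follows.
\end{proof}

\begin{prop}
\label{prop:special}
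Let $X'$ be of O'Grady type, and let $\rho'\in\Lambda_{X'}^{*}$ with $q(\rho')>0$. There are a projective manifold $X$ of the same type, a Lagrangian fibration $\pi:X\longrightarrow\PP^{n}$ and a class $\rho\in\Lambda_{X}^{*}$ such that:
\begin{enumerate}
 \item $q(\rho)=q(\rho')$, $q(\rho,f)=1$, and the group of $(1,1)$-classes in $\Lambda_{X}^{*}$ is $\Z\rho\oplus\Z f$;
 \item the very general fiber of $\pi$ is simple;
 \item the pull-back of every prime divisor of $\PP^{n}$ is reduced and irreducible;
 \item there is a vertical uniruled prime divisor $D_{1}$, with leaves of class $\gamma_{1}$, such that $\overline{\gamma}_{1}=f$. Its general leaf has two distinct points which are mapped to critical points of $\pi$ where $D_{1}$ has two branches.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X_{0}$ be as in Lemma \ref{lem:start}, and identify the lattices of its small deformations with $\Lambda:=\Lambda_{X_{0}}$. As $f$ is isotropic and primitive in $\Lambda^{*}$, we have $\Lambda=(\Z e\oplus\Z f)\oplus\Lambda_{0}$, where $e$ and $f$ are a standard basis of a hyperbolic plane.

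Let $T\subseteq Def(X_{0},f)$ be a small ball. We choose a point of $T$, with period $\sigma_{1}$, satisfying three conditions: its fibration has a simple fiber; no non-zero element of $\Lambda_{0}$ is orthogonal to $\sigma_{1}$; and $q(\Lambda_{0},\sigma_{1})$ is dense in $\C$. The last condition fails only if the positive plane defined by $\sigma_{1}$ in $(f^{\perp}/f)\otimes\mathbb{R}$ contains a non-zero rational vector. So each condition fails on a meagre subset of $T$.

Choose $x\in\Lambda_{0}^{*}$ with $q(x)\equiv q(\rho')$ modulo $2\Z$. Changing $x$ by an element of $\Lambda_{0}$, we can make $t:=-q(e+x,\sigma_{1})$ as small as we wish. Let
$$\rho:=e+x+\frac{q(\rho')-q(x)}{2}f,$$
and let $X$ be the fiber over $T$ with period $\sigma_{1}+tf$. Then $\rho$ is of type $(1,1)$, and the only rational $(1,1)$-classes orthogonal to $f$ are the multiples of $f$. This gives point 1, and $X$ is projective by \cite{Hu}. Point 2 follows from point 2 of Theorem \ref{thm:lag}.

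A vertical prime divisor is orthogonal to $f$ by the Fujiki relation, so its class is a multiple of $f$. As $\pi_{*}\OO_{X}=\OO_{\PP^{n}}$, it is the pull-back of a divisor. This proves point 3.

For point 4, we apply Lemma \ref{lem:def} to $\gamma$. In view of its normal bundle, its deformation space over $T$ is smooth of relative dimension $2n-2$. If $T$ is small enough, its deformations in $X$ cover an open piece of a vertical prime divisor $D_{1}$. Their class is primitive, so they are the leaves of $D_{1}$.

Let $z\in\PP^{1}$ be one of the two points over the double locus. At $\gamma(z)$ the differential of $\pi$ has rank $n-1$. Choose coordinates $t_{1},\dots,t_{n}$ on the base such that $dt_{2},\dots,dt_{n}$ are independent at $\gamma(z)$. These functions Poisson commute, so $t_{2},\dots,t_{n}$ can be completed to Darboux coordinates $(u,w,t_{2},s_{2},\dots,t_{n},s_{n})$ depending holomorphically on $\epsilon\in T$. The function $t_{1}$ does not depend on the $s_{j}$. By the Morse lemma with parameters, after changing $u$ and $w$ we have
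$$t_{1}=uw+a(t_{2},\dots,t_{n},\epsilon).$$
We may suppose that $u\circ\gamma$ has an isolated zero at $z$.

If $\gamma'$ is a small deformation of $\gamma$, then $u\circ\gamma'$ has an isolated zero near $z$. As $uw$ is constant on $\gamma'$, we get $w\circ\gamma'=0$. So $\gamma'$ passes through a critical point $u=w=0$. Moreover $\pi(D_{1})$ contains the hypersurface $t_{1}=a$, so by point 3 the divisor $D_{1}$ contains both branches of $uw=0$.
\end{proof}

\subsection{The horizontal divisor}

From now on $X$, $\pi$, $\rho$ and $D_{1}$ are as in Proposition \ref{prop:special}. Note that every horizontal prime divisor $D$ satisfies $D\cdot\gamma_{1}=q(D,f)>0$.

\begin{prop}
\label{prop:hor}
There are a horizontal uniruled prime divisor $D_{0}$, with leaves of class $\gamma_{0}$, and an integer $k\geq1$ such that
$$\rho=\overline{\gamma}_{0}+kf.$$
Moreover, one of the following holds:
\begin{enumerate}
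 \item[(a)] $D_{0}$ is smooth along its general leaf, and $c:=D_{0}\cdot\gamma_{1}$ satisfies $ck\geq2$;
 \item[(b)] the general leaf of $D_{0}$ has two distinct points where $D_{0}$ has two branches.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\ell$ be the unique element of $\rho+\Z f$ with $-2\leq q(\ell)<0$. It is primitive, as $q(\ell,f)=1$. By (\ref{eq:table}), $c:=-2/q(\ell)$ is an integer and $c\ell\in\Lambda_{X}$. Hence the reflection
$$r(x):=x+c\,q(x,\ell)\ell$$
belongs to $O^{+}(\Lambda_{X})$. We distinguish two cases.

\textit{Case 1: $X$ has a prime exceptional divisor $E$.} The reflection in $E$ is integral by point 1 of Theorem \ref{thm:mark}. Both this reflection and $r$ send $f$ to the generator $f'$ of the other boundary ray of the positive cone in the rank 2 lattice $Pic(X)$. So $E$ and $\ell$ are both proportional to $f'-f$. As $f$ is nef, we get $E^{\vee}=j\ell$ and $[E]=(c/j)\ell$ for some integer $j\geq1$.

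Since $[E]\in\Lambda_{X}$, table (\ref{eq:table}) leaves only two possibilities: $j=1$, or $j=2$ and $q(\ell)=-1/2$. In the second case $[E]=2\ell$. We apply point 2 of Theorem \ref{thm:mark} to $E$, and also to the divisor $\widetilde{\Sigma}$ of Example \ref{exa:four} by means of Lemma \ref{lem:orbit}. On a general deformation both $2\ell$ and $4\ell$ are then classes of prime divisors. This is impossible, as their pairing is negative.

So $E^{\vee}=\ell$. As $\ell$ is primitive, the leaves of $D_{0}:=E$ satisfy $\overline{\gamma}_{0}=\ell$. Then $D_{0}\cdot\gamma_{0}=-2$. By adjunction a general leaf avoids the conductor of the normalization, so $D_{0}$ is smooth along it. We have $D_{0}\cdot\gamma_{1}=c$. Writing $\rho=\ell+kf$, the inequality $0<q(\rho)=2k-2/c$ gives $ck\geq2$. This is case (a).

\textit{Case 2: $X$ has no prime exceptional divisor.} Then no class of negative square is effective. By Example \ref{exa:four}, Lemma \ref{lem:orbit} and point 2 of Theorem \ref{thm:mark}, the type is OG6 and $q(\ell)=-2$. By point 3 of the same theorem, $r$ is induced by a birational automorphism $\phi$. As $\phi$ preserves $\sigma$ up to a scalar, it is an open immersion wherever it is defined.

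We claim that a general leaf of $D_{1}$ avoids the indeterminacy locus of $\phi$. Otherwise, by Remark \ref{rem:avoid} this locus has a component $Z$ of dimension $2n-2$ with $\sigma^{n-1}|_{Z}\neq0$. The closure of the graph of $\phi$ contains a subvariety $G\subseteq X\times X$ of dimension $2n-1$ which dominates $Z$. Its second projection lies in the indeterminacy locus of $\phi^{-1}$, so both projections of $G$ have fibers of positive dimension. At a general point both fibers are tangent to the one-dimensional kernel of $\sigma|_{G}$. This is absurd for a subvariety of $X\times X$, and the claim follows.

Let $D_{0}$ be the strict transform of $D_{1}$. By the claim it satisfies (b), and $\overline{\gamma}_{0}=r(f)=\ell+f$. This class is isotropic, so $\rho=\overline{\gamma}_{0}+kf$ with $2k=q(\rho)>0$.
\end{proof}

As $f\cdot\gamma_{0}=1$, each leaf of $D_{0}$ is a section of $\pi$ over a line. We need to know that this line is general.

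\begin{lem}
\label{lem:dom}
Let $D\subseteq X$ be a horizontal uniruled prime divisor whose leaves have degree 1 with respect to $f$. Then the lines covered by its leaves are dense in the Grassmannian of lines of $\PP^{n}$, and $\pi$ is smooth along a general leaf.
\end{lem}

\begin{proof}
The space of leaves and the Grassmannian both have dimension $2n-2$. Suppose that the first statement fails. Then through a very general $b\in\PP^{n}$ there is a line $L$ with a non-constant family of sections, parameterized by an open subset of a smooth projective curve $\Gamma$.

Let $L^{\circ}:=L\setminus\Delta$, and take one of these sections as the origin of $\pi^{-1}(L^{\circ})$. The family induces a non-zero homomorphism of abelian schemes
$$J(\Gamma)\times L^{\circ}\longrightarrow\pi^{-1}(L^{\circ}).$$
It is surjective, as the fiber over $b$ is simple. The images of the curves $\{x\}\times L^{\circ}$ then give a rational curve through every point of $\pi^{-1}(b)$. This contradicts the fact that $X$ is not uniruled.

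If $L$ is a general line, then $\pi^{-1}(L)$ is smooth by Bertini's theorem. A section over $L$ then meets each fiber at a smooth point, and the second statement follows from the flatness of $\pi$.
\end{proof}

\begin{rem}
\label{rem:trans}
In case (a), a very general leaf of $D_{1}$ meets $D_{0}$ in $c$ distinct points. Indeed, by Lemma \ref{lem:vg} each intersection point lies on a very general leaf of $D_{0}$. At this point both divisors are smooth. Their tangent hyperplanes are the $\sigma$-orthogonals of the tangent vectors $y_{0}$ and $y_{1}$ of the two leaves. By Lemma \ref{lem:dom} the leaf of $D_{0}$ is transversal to $D_{1}$, so $\sigma(y_{0},y_{1})\neq0$. Hence the leaf of $D_{1}$ is transversal to $D_{0}$.
\end{rem}

\section{Curve classes on manifolds of O'Grady type}

We keep the notation of section 4, and we let
$$R:=\gamma_{0}+k\gamma_{1}\in H_{2}(X,\Z),$$
so that $\overline{R}=\rho$.

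\subsection{The proof of Theorem \ref{thm:prim}}

We first explain how trees on $X$ are carried to an arbitrary polarized manifold.

\begin{prop}
\label{prop:transfer}
Let $(X',h)$ be a polarized manifold of O'Grady type, $\rho'$ the primitive element of $\Q_{>0}\cdot h$, and $X$ the manifold given by Proposition \ref{prop:special}. Let $\beta_{1},\dots,\beta_{s}$ be classes of trees of very general leaves on $X$, with $\overline{\beta}_{j}\in\Z\rho$. There is an isomorphism $H_{2}(X,\Z)\simeq H_{2}(X',\Z)$, given by parallel transport, which sends $\rho$ to $\rho'$ modulo torsion and each $\beta_{j}$ to a ruling class.
\end{prop}

\begin{proof}
By Proposition \ref{prop:tree} and Lemma \ref{lem:def}, the trees deform to all the fibers over a neighbourhood of the origin in $Def(X,\rho)$, and on each of them they cover a subset of dimension $2n-1$. Let $X''$ be a very general fiber over this neighbourhood. It is projective of Picard number 1. The class $\rho$ lies in the positive cone, since $q(\rho,f)>0$, so a multiple of $\rho$ is ample on $X''$. The $\beta_{j}$ are therefore ruling on $X''$.

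By Lemma \ref{lem:orbit} and point 4 of Theorem \ref{thm:mark}, there is a polarized deformation from $X''$ to $X'$ sending $\rho$ to $\rho'$. We conclude by Remark \ref{rem:pers}.
\end{proof}

By point 4 of Proposition \ref{prop:special}, for every $N\geq1$ there is a chain of $N$ very general leaves of $D_{1}$ whose nodes are critical points of $\pi$. Indeed, each leaf has two distinct such points with a partner in $\widehat{D}_{1}$, and at most one of them has been used to attach it to the previous leaf.

Each leaf of the chain meets $D_{0}$. By Lemmas \ref{lem:vg} and \ref{lem:dom}, $\pi$ is smooth at the intersection points, so they are not nodes of the chain.

\begin{proof}[Proof of Theorem \ref{thm:prim}]
Call $(X',h)$ the polarized manifold of the statement. On the corresponding special manifold $X$, attach one leaf of $D_{0}$ to a chain of length $k$. We get a tree of class $R$. By Proposition \ref{prop:transfer} there is a ruling class $R'$ on $X'$ with $\overline{R'}=\rho'$.

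In the universal family over $Def(X',h)$, the locus covered by stable maps of class $R'$ contains a prime divisor dominating the base. This divisor contains no fiber, as the fibers are not uniruled. Its class is a positive multiple of $h$, as the very general fiber has Picard number 1. A multiple of its restriction to $X'$ is the required divisor.
\end{proof}

\subsection{The proof of Theorem \ref{thm:ihc}}

It remains to deal with the torsion. We first show that on $X$ every torsion class is a combination of leaves, and then we assemble these leaves into trees whose classes are proportional to $\rho$.

Let $\Delta_{1},\dots,\Delta_{d}$ be the components of $\Delta$, and let $D_{i}:=\pi^{*}\Delta_{i}$, with $D_{1}$ as before. These are prime divisors, and the general fiber over $\Delta_{i}$ is reduced. By point 3 of Theorem \ref{thm:lag} they are uniruled, and their leaves are the fibers of the $\PP^{1}$-bundles described there. We write $\gamma_{i}$ for the class of a leaf of $D_{i}$, and
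$$V:=\Z\gamma_{1}+\dots+\Z\gamma_{d}\subseteq H_{2}(X,\Z).$$

Let $L\subseteq\PP^{n}$ be a very general line, and let $L^{\circ}:=L\setminus\Delta$. We put $Y:=\pi^{-1}(L)$ and $Y^{\circ}:=\pi^{-1}(L^{\circ})$. Then $Y$ is a smooth projective variety of dimension $n+1$. By Lemma \ref{lem:dom}, some leaf of $D_{0}$ is a section $s_{0}$ of $Y\longrightarrow L$. We take it as the origin of the abelian scheme $Y^{\circ}\longrightarrow L^{\circ}$.

\subsubsection{The topology of the preimage of a line}

In this part homology has integer coefficients.

\begin{lem}
\label{lem:lef}
We have $H_{2}(X,Y)=0$. Hence $H_{2}(Y)\longrightarrow H_{2}(X)$ is surjective and $H_{1}(Y)=0$.
\end{lem}

\begin{proof}
Choose a smooth dense open subset $\Delta'\subseteq\Delta$, and let $D'$ be the set of the points over $\Delta'$ where $\pi$ is smooth. As the $D_{i}$ are reduced, after shrinking $\Delta'$ we may suppose that $D'$ is dense in every fiber over $\Delta'$, and that $D'\longrightarrow\Delta'$ is a topological fiber bundle. The line $L$ meets $\Delta$ transversally at points of $\Delta'$.

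Let $B^{\circ}:=\PP^{n}\setminus\Delta$ and $X^{\circ}:=\pi^{-1}(B^{\circ})$. Let $B^{+}:=B^{\circ}\cup\Delta'$, $X^{+}:=X^{\circ}\cup D'$ and $Y^{+}:=Y\cap X^{+}$. The complements of these three open sets in $\PP^{n}$, $X$ and $Y$ have codimension at least 2. Therefore $H_{2}(X^{+},Y^{+})=H_{2}(X,Y)$ and $H_{2}(B^{+},L)=H_{2}(\PP^{n},L)=0$. The Gysin sequences give a commutative diagram with exact rows
$$\begin{array}{ccccccc}
H_{1}(D',D'\cap Y) & \longrightarrow & H_{2}(X^{\circ},Y^{\circ}) & \longrightarrow & H_{2}(X,Y) & \longrightarrow & 0\\
\downarrow & & \downarrow & & & & \\
H_{1}(\Delta',\Delta'\cap L) & \longrightarrow & H_{2}(B^{\circ},L^{\circ}) & \longrightarrow & 0 & &
\end{array}$$
where the last term of the top row is $H_{0}(D',D'\cap Y)=0$.

The left vertical map is surjective, as paths in $\Delta'$ lift to $D'$. By Zariski's theorem $\pi_{1}(L^{\circ})\longrightarrow\pi_{1}(B^{\circ})$ is surjective, so the pair $(B^{\circ},L^{\circ})$ has no homology in degrees 0 and 1, with any local coefficients. By the relative Serre spectral sequence, the second vertical map is then an isomorphism. It follows that $H_{2}(X,Y)=0$. The last statement uses that $X$ is simply connected.
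\end{proof}

\begin{lem}
\label{lem:vert}
For every singular fiber $F$ of $Y\longrightarrow L$, the image of $H_{2}(F)$ in $H_{2}(X)$ is contained in $V$.
\end{lem}

\begin{proof}
We first show that the image of $\pi_{2}(F)$ lies in $V$. Let $\widehat{F}\longrightarrow F$ be the normalization, $K$ the singular locus of $F$, and $\widehat{K}$ its preimage. The sets $K$ and $\widehat{K}$ are invariant under $\C^{n-1}$ and have dimension at most $n-1$. So they are disjoint unions of compact orbits, which are complex tori.

The map $\widehat{K}\longrightarrow K$ is finite. Each component of $\widehat{K}$ is also finite over the base of the $\PP^{1}$-bundle containing it, as a torus contains no rational curve. A finite map between tori of the same dimension is a covering. Hence both maps in
$$K\longleftarrow\widehat{K}\longrightarrow\widehat{F}$$
are injective on the fundamental group of each component.

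The fiber $F$ is homotopy equivalent to the double mapping cylinder of this diagram. The universal cover of the latter is a tree of universal covers of components of $K$ and of $\widehat{F}$, glued along contractible spaces. So $\pi_{2}(F)$ is generated by lifts of fibers of the $\PP^{1}$-bundles, and its image lies in $V$.

Now fix a smooth fiber $A$, and join its image in $L$ to the points of $L\cap\Delta$ by disjoint paths. This gives a specialization map $A\longrightarrow F$ for every singular fiber $F$. Because there is a section, this map is surjective on fundamental groups. Let $Z_{F}\subseteq\pi_{1}(A)=H_{1}(A)$ be the kernel. As $\pi_{1}(F)$ is abelian, Hopf's exact sequence reads
$$\pi_{2}(F)\longrightarrow H_{2}(F)\longrightarrow\textstyle\bigwedge^{2}\pi_{1}(F)\longrightarrow0.$$
Since $H_{2}(A)=\bigwedge^{2}H_{1}(A)$, we deduce two facts. First, $H_{2}(F)$ is generated by the images of $\pi_{2}(F)$ and of $H_{2}(A)$. Second, the image of $Z_{F}\wedge H_{1}(A)$ in $H_{2}(X)$ lies in $V$.

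It is now enough to show that the $Z_{F}$ generate $H_{1}(A)$. Let $A'$ be a smooth fiber away from the paths. Then $H_{1}(Y\setminus A')=H_{1}(A)/\sum_{F}Z_{F}$. A meridian of $A'$ bounds a disc in $s_{0}\setminus A'$, so this group equals $H_{1}(Y)$, which is zero by Lemma \ref{lem:lef}.
\end{proof}

\subsubsection{Torsion classes and sections}

\begin{lem}
\label{lem:normal}
The map $s\mapsto[s]-[s_{0}]$ is a homomorphism from the group of algebraic sections of $Y\longrightarrow L$ to $H_{2}(X,\Z)/V$. Its image contains the class of every torsion element $\tau\in H_{2}(X,\Z)$.
\end{lem}

\begin{proof}
Let $\mathbb{L}$ be the local system on $L^{\circ}$ with fibers $H_{1}(A,\Z)=H^{2n-1}(A,\Z)$. By the Leray spectral sequence, a class $\beta\in H_{2}(Y,\Z)=H^{2n}(Y,\Z)$ of degree 0 over $L$ restricts on $Y^{\circ}$ to an element
$$\beta^{\circ}\in H^{1}(L^{\circ},\mathbb{L})\subseteq H^{2n}(Y^{\circ},\Z).$$
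If $\beta^{\circ}=0$, then $\beta$ comes from the singular fibers, so its image in $H_{2}(X,\Z)$ lies in $V$ by Lemma \ref{lem:vert}.

The exponential sequence of $Y^{\circ}\longrightarrow L^{\circ}$ gives a homomorphism $\delta$ from the group of sections to $H^{1}(L^{\circ},\mathbb{L})$. If $Z$ is an algebraic one-cycle of degree 0 over $L$, its fiberwise sum is an algebraic section $s_{Z}$, the normal function of $Z$. We have $\delta(s_{Z})=[Z]^{\circ}$ (see section 8.2 of \cite{Vo2}). In particular $\delta(s)=([s]-[s_{0}])^{\circ}$, which proves the first statement.

By Lemma \ref{lem:lef}, $\tau$ is the image of some $\beta\in H_{2}(Y,\Z)$. As $\tau$ is torsion, $\beta$ has degree 0 over $L$ and $\int_{\beta}\sigma=0$. We have $\Omega^{1}_{\PP^{n}}|_{L}=\OO(-2)\oplus\OO(-1)^{n-1}$, so point 1 of Theorem \ref{thm:lag} and base change give
$$h^{2}(Y,\OO_{Y})=h^{0}(L,\Omega^{2}_{\PP^{n}}|_{L})+h^{1}(L,\Omega^{1}_{\PP^{n}}|_{L})=1.$$
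Moreover $\sigma|_{Y}\neq0$, as $\dim Y>n$. Thus $\sigma|_{Y}$ spans $H^{2,0}(Y)$, and $\beta$ is a Hodge class on $Y$.

By the hard Lefschetz theorem and the theorem on $(1,1)$-classes, $m\beta=[Z]$ for some $m>0$ and some algebraic cycle $Z$. So $\delta(s_{Z})=m\beta^{\circ}$. The reduction of $\delta(s_{Z})$ modulo $m$ is the class of the finite \'etale torsor of the $m$-th roots of $s_{Z}$. It vanishes, so $s_{Z}=ms'$ for an algebraic section $s'$.

The element $\beta^{\circ}-\delta(s')$ is killed by $m$. It therefore comes from $H^{0}(L^{\circ},\mathbb{L}/m\mathbb{L})$, which means that it equals $\delta(s'')$ for an $m$-torsion section $s''$. The section $s:=s'+s''$ satisfies $\delta(s)=\beta^{\circ}$, so $[s]-[s_{0}]\equiv\tau$ modulo $V$.
\end{proof}

The deformations of this section might cover a subvariety of high codimension, and then we could not use it in a tree. The group law allows us to correct this.

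\begin{prop}
\label{prop:tors}
For every torsion class $\tau\in H_{2}(X,\Z)$ there is a horizontal uniruled prime divisor $D_{\tau}$ whose leaves have class $\gamma_{\tau}\equiv\gamma_{0}+\tau$ modulo $V$.
\end{prop}

\begin{proof}
Let $s$ be any section over $L$. As $\pi$ is Lagrangian and smooth along $s$, we have an exact sequence
$$0\longrightarrow\Omega^{1}_{\PP^{n}}|_{L}\longrightarrow N_{s/X}\longrightarrow N_{L/\PP^{n}}\longrightarrow0.$$
So $H^{0}(N_{s/X})$ injects in $H^{0}(N_{L/\PP^{n}})$, which has dimension $2n-2$. By point 1 of Lemma \ref{lem:def}, the Hilbert scheme of $X$ is then \'etale over the Grassmannian at $s$. In other words, $s$ extends uniquely to a holomorphic family of sections $s(L')$ over the lines $L'$ near $L$.

By Lemma \ref{lem:normal} there is a section $s_{1}$ with $[s_{1}]-[s_{0}]\equiv\tau$ modulo $V$. For $j\in\Z$ we let
$$s_{j}(L'):=s_{0}(L')+j\,(s_{1}(L')-s_{0}(L')).$$
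For very general $L'$, Lemma \ref{lem:normal} applied to $L'$ gives $[s_{j}(L')]\equiv\gamma_{0}+j\tau$ modulo $V$.

Fix a general point $b\in L^{\circ}$. Evaluating $s_{j}(L')$ at $b$ defines a holomorphic map $\psi_{j}$ from the $(n-1)$-dimensional germ of lines through $b$ to the torus $\pi^{-1}(b)$. Trivializing the tangent bundle of this torus by translations, we have at the point $L$
$$d\psi_{j}=d\psi_{0}+j\,(d\psi_{1}-d\psi_{0}).$$
The sections $s_{0}(L')$ cover an open piece of $D_{0}$, so $d\psi_{0}$ is injective. Hence $d\psi_{j}$ is injective for all but finitely many $j$. We choose such a $j$ with $j\tau=\tau$.

The curves $s_{j}(L')$ then cover a local submanifold of $X$ of dimension $2n-1$, which is submersive over $\PP^{n}$. By Baire's theorem it lies in a member of the countable set $\mathscr{S}$. This member is a horizontal uniruled prime divisor $D_{\tau}$, and $s_{j}(L')$ is one of its leaves for very general $L'$.
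\end{proof}

\subsubsection{Conclusion of the proof}

\begin{prop}
\label{prop:gen}
The group $\{\beta\in H_{2}(X,\Z)\,|\,\overline{\beta}\in\Z\rho\}$ is generated by the classes of finitely many trees of very general leaves.
\end{prop}

\begin{proof}
We work with the union of $D_{0},\dots,D_{d}$ and of the finitely many $D_{\tau}$. The group is generated by $R$, which is the class of a tree, and by the torsion subgroup.

Let $\varepsilon$ be one of the classes $\gamma_{\tau}$, or one of the classes $\gamma_{0}+\gamma_{i}$ with $2\leq i\leq d$. It is a Hodge class with $f\cdot\varepsilon=1$. By point 1 of Proposition \ref{prop:special} we can write
$$\varepsilon=\gamma_{0}+m_{\varepsilon}\gamma_{1}+\tau_{\varepsilon},$$
where $m_{\varepsilon}\in\Z$ and $\tau_{\varepsilon}$ is torsion. By Proposition \ref{prop:tors}, the $\tau_{\varepsilon}$ generate the torsion subgroup. It is therefore enough to find, for each $\varepsilon$, a tree of class $aR+\tau_{\varepsilon}$ for some $a$.

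Let $a$ be large, and take a chain of $N:=ak-m_{\varepsilon}$ very general leaves of $D_{1}$. As in section 5.1, its intersection points with $D_{0}$ and with the $D_{\tau}$ are not nodes. If $\varepsilon=\gamma_{\tau}$, we attach a leaf of $D_{\tau}$ to the first leaf of the chain. If $\varepsilon=\gamma_{0}+\gamma_{i}$, we attach instead a leaf of $D_{0}$, and to this one a leaf of $D_{i}$. The two nodes on the leaf of $D_{0}$ are distinct, as a general line avoids $\Delta_{1}\cap\Delta_{i}$.

We then add $a-1$ further leaves of $D_{0}$, according to the two cases of Proposition \ref{prop:hor}. In case (a), by Remark \ref{rem:trans} the other leaves of the chain offer $c(N-1)$ distinct points of attachment. As $ck\geq2$, this number is at least $a-1$ for large $a$. In case (b), the leaves of $D_{0}$ themselves form chains of any length, starting from any point of attachment. We attach such a chain of length $a-1$ to the second leaf of the vertical chain.

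In both cases we get a tree of very general leaves of class
$$N\gamma_{1}+\varepsilon+(a-1)\gamma_{0}=aR+\tau_{\varepsilon},$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ihc}]
Let $X'$ be a projective manifold of O'Grady type, and $h$ any ample class. By Propositions \ref{prop:gen} and \ref{prop:transfer}, the group of the classes $\beta\in H_{2}(X',\Z)$ with $\overline{\beta}\in\Q\cdot h$ is generated by ruling classes. Each of these is a sum of classes of rational curves on $X'$.

Now let $\beta$ be any Hodge class, and choose $\beta_{0}\in H_{2}(X',\Z)$ with $\overline{\beta}_{0}$ ample. For large $m$ the rational class $\overline{\beta}+m\overline{\beta}_{0}$ is ample too. So both $\beta_{0}$ and $\beta+m\beta_{0}$ are integral combinations of rational curves, and hence so is $\beta$.
\end{proof}

\end{document}
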